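# Equivalence of Classical and Schrödinger Waves at Arbitrary Disorder Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare scalar or electromagnetic waves in a random, possibly dispersive, lattice dielectric with Schrödinger waves in the potential obtained by freezing the frequency. The disorder may have any strength, and no saddle-point approximation is made. For almost every carrier frequency we prove the following alternative. If the modes are not localized, the two Green functions agree asymptotically at small detuning, after an explicit rescaling of the detuning. The supersymmetric generating functionals of a large sample then agree on the scale of the level spacing. If the modes are localized, no rescaling makes the Green functions agree. The mismatch is governed by one number, which equals the violation of the electronic Ward identity by classical waves. For weakly scattered scalar waves its mode average is $O(1/k\ell)$.

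## I. Introduction and Motivation

Light in a random dielectric and electrons in a random potential show the same interference effects, and results are routinely carried from one problem to the other. At a single frequency the two wave equations coincide, and so do their field theories [1]. Pulse propagation and level statistics involve several frequencies. There the equations differ, because the scattering potential of a classical wave changes with frequency.

Elattari, Kagalovsky and Weidenmüller [2] treated this difference for scalar waves with Gaussian disorder. They found that for $k\ell\gg1$, with $\ell$ the mean free path, the extra term in the action can be dropped at the saddle point. Efetov's $\sigma$-model [3] is then recovered. In a random-matrix model with resonances they obtained the same action with a modified level density [4]. Extensions to open media, absorption and vector waves also rest on a saddle point [5]. The slowing of diffusion by stored energy is understood for dilute scatterers [6], and in self-consistent or effective-medium approximations [7]. Recently the mapping of classical waves onto a random potential has been criticized as mathematically unjustified [8]. To our knowledge, its exact range of validity has not been determined.

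We determine that range here. The condition for equivalence is the absence of localized modes, whatever the value of $k\ell$. The only trace of the frequency dependence of the potential is then a nonrandom factor multiplying frequency differences. This holds in every dimension, for non-Gaussian disorder, for vector waves and for dispersive scatterers. The condition is also necessary. The weak-disorder equivalence of Ref. [2] reappears as an approximation with a bounded error.

We use spectral averaging [9] and adapt structure theorems of Jakšić and Last [10]. Two physical ideas have precedents. Extended states on tree-like graphs are known to be ergodic [11]. Fluctuations of level velocities are known to reflect localization [12].

Section II defines the two problems. Section III reduces the difference of their Green functions to a number $\kappa$, and Section IV decides when $\kappa$ vanishes. Section V treats the generating functional, Section VI the Ward identity, and Section VII weak disorder. Section VIII concludes.

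## II. Wave Equations

We work on the lattice $\mathbb Z^d\times\{1,\dots,r\}$, with lattice constant and vacuum speed of light equal to one. With $z=k^2$, the classical wave equation is
$$[K-W(z)]\phi=0,\qquad W_x(z)=z\Big(\epsilon_x+\sum_{j=1}^m\frac{f_{xj}}{\Omega_{xj}^2-z}\Big).\tag{1}$$
The matrix $K$ is real, symmetric, of finite range and invariant under $\mathbb Z^d$. Sites $x\ne y$ are neighbors if $K_{xy}\neq0$, and the resulting graph is assumed connected. Scalar waves have $K=-\nabla^2$. Maxwell's equations on the Yee lattice [13] have $K=\mathrm{curl}^T\mathrm{curl}$ and $r=3$. The nondispersive case is $m=0$.

The parameters $\xi_x=(\epsilon_x,f_{xj},\Omega_{xj})$ are bounded, independent from site to site and identically distributed, with $0<\epsilon_-\le\epsilon_x\le\epsilon_+$ and $f_{xj}\ge0$. Given the other parameters, $\epsilon_x$ has a probability density bounded by a constant. Nothing is assumed small. The carrier $\lambda=k_0^2$ lies in the open set $U$ of positive numbers outside the support of the $\Omega_{xj}^2$.

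We compare
$$G(z)=[K-W(z)]^{-1},\qquad G_e(w)=[K-W(\lambda)-w]^{-1}.\tag{2}$$
The second is the Green function of an electron with energy $\lambda+w$ in the fixed potential $\lambda-W(\lambda)$. The Ward identities are
$$\begin{aligned}G_e(w_1)-G_e(w_2)&=(w_1-w_2)\,G_e(w_1)G_e(w_2),\\ G(z_1)-G(z_2)&=G(z_1)\,[W(z_1)-W(z_2)]\,G(z_2).\end{aligned}\tag{3}$$

Throughout, $z=\lambda+s$ with $s=\eta\zeta$, where $\zeta$ is nonreal and $\eta\downarrow0$. We put $w=as$ with a trial factor $a>0$. Constants $C$ are locally uniform in $\lambda$, $\zeta$ and $a$, and independent of $\eta$ and of the sample size.

Both Green functions have norm $O(1/\eta)$, and their inverses differ by $O(\eta)$. The resolvent identity and Eq. (3) therefore give, for every realization,
$$C^{-1}\|G_e\phi\|\le\|G\phi\|\le C\|G_e\phi\|,\qquad C^{-1}\operatorname{Im}G_e\le\operatorname{Im}G\le C\operatorname{Im}G_e,\tag{4}$$
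the latter for $\operatorname{Im}\zeta>0$. Localization criteria based on the vanishing or divergence of these quantities thus coincide. Our question is when the Green functions themselves agree.

We linearize Eq. (1) with oscillator coordinates, as in Ref. [14]. With $g_j=\Omega_j\sqrt{f_j}$, define
$$L=\begin{pmatrix}\epsilon^{-1/2}(K+\sum_jf_j)\epsilon^{-1/2}&\epsilon^{-1/2}g^T\\ g\,\epsilon^{-1/2}&\Omega^2\end{pmatrix},\quad \iota\phi=\begin{pmatrix}\epsilon^{-1/2}\phi\\0\end{pmatrix},\quad M(z)\phi=\begin{pmatrix}\epsilon^{1/2}\phi\\-(\Omega^2-z)^{-1}g\phi\end{pmatrix}.$$
The operator $L$ is real, bounded and self-adjoint. Let $R(z)=(L-z)^{-1}$, let $P$ be the spectral resolution of $L$, and put $B=\iota\iota^\dagger$. Multiplication verifies
$$(L-z)M(z)=\iota[K-W(z)],\quad \iota^\dagger M=1,\quad R\iota=MG,\quad G=\iota^\dagger R\iota,\tag{5}$$
$$R(z)=M(z)G(z)M(\bar z)^\dagger+0\oplus(\Omega^2-z)^{-1},\qquad M(\bar z)^\dagger M(z)=W'(z).\tag{6}$$

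Angular brackets denote the ensemble average, and $(\cdot,\cdot)$ the scalar product. For a random operator $D$ covariant under translations, $\tau(D)$ is the averaged trace per site, and $\|D\|_2^2=\tau(D^\dagger D)$. The trace $\tau$ is cyclic. For example, $\|G\|_2^2$ is the mean total intensity produced by a point source.

Let $e_x=\iota\delta_x$ and $\mu_x(dt)=(e_x,P(dt)e_x)$. For $z=\lambda+i\eta$, Schur's formula gives $G_{xx}=1/(\gamma_x-z\epsilon_x)$, where $\gamma_x(z)$ is independent of $\epsilon_x$ and $\operatorname{Im}\gamma_x\le0$. Hence
$$\int_{\epsilon_-}^{\epsilon_+}\!\operatorname{Im}G_{xx}\,d\epsilon_x=\operatorname{Im}\Big[\frac1z\ln\frac{\gamma_x-z\epsilon_-}{\gamma_x-z\epsilon_+}\Big]\le\frac\pi{|z|}+\frac{\eta}{|z|^2}\ln\Big(1+\frac{|z|\epsilon_+}{\eta\epsilon_-}\Big).\tag{7}$$
This is spectral averaging: the average of $\mu_x$ over $\epsilon_x$ alone has a locally bounded density on $U$.

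Let $I'$ be a short interval around $\lambda$, and let $\Psi=P(I')\Psi$. The oscillator rows of the inequality $\|(L-\lambda)\Psi\|\le|I'|\,\|\Psi\|$ bound the oscillator part of $\Psi$ by $C(\|\iota^\dagger\Psi\|+|I'|\,\|\Psi\|)$. Therefore
$$P(I')BP(I')\ge b_0P(I')\tag{8}$$
with a locally uniform $b_0>0$. In particular, the vectors $P(I')e_x$ span the range of $P(I')$.

By Eqs. (7) and (8) we may write $\tau(P(dt))=\rho(t)dt$ and $\tau(BP(dt))=\nu(t)dt$ on $U$. Here $\rho$ is the density of modes. We consider only frequencies with $\rho>0$. By Eq. (6), for almost every such $\lambda$,
$$c(\lambda)\equiv\frac{\rho(\lambda)}{\nu(\lambda)}=\lim_{\eta\downarrow0}\frac{\tau\big(W'(\lambda)\operatorname{Im}G(\lambda+i\eta)\big)}{\tau\big(\operatorname{Im}G(\lambda+i\eta)\big)}.\tag{9}$$
This is the stored energy per unit intensity. It lies between $\epsilon_-$ and $1/b_0$.

## III. Green Functions

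Consider the time average
$$B_T=\frac1{2T}\int_{-T}^Te^{iLt}Be^{-iLt}dt,\qquad B-B_T=[L,Y_T],\quad\|Y_T\|\le T\|B\|.\tag{10}$$
The commutator form follows by integrating the Heisenberg equation.

The time evolution is unitary for the norm $\|\cdot\|_2$. By von Neumann's ergodic theorem, $B_T$ converges in that norm to an operator $X$. Along a subsequence it converges strongly for almost every realization. The limit is real, symmetric, bounded and covariant, and it commutes with $L$. It obeys Eq. (8). Moreover $\tau(BD)=\tau(XD)$ whenever $D$ commutes with $L$.

The joint spectral measure of $L$ and $X$ defines probability distributions $q_t$ by $\tau(P(dt)P_X(db))=\rho(t)dt\,q_t(db)$. An overbar on a function of $b$ denotes its average with $q_\lambda$. Then $\overline b=\nu/\rho=1/c$, and we define
$$\kappa(\lambda)=\overline{b^2}\big/\overline b^{\,2}-1\ \ge0.\tag{11}$$

We first show that $B$ may be replaced by $X$ at small detuning. For a bounded covariant $D$, cyclicity and Fatou's theorem on Poisson integrals give, for almost every $\lambda$,
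$$\eta\|DR(z)\|_2^2=\int\frac{\eta\;\tau(D^\dagger D\,P(dt))}{|t-z|^2}\longrightarrow\frac{\pi}{|\operatorname{Im}\zeta|}\sigma_D(\lambda),\qquad\int\sigma_D\,d\lambda\le\|D\|_2^2.\tag{12}$$
Here $\sigma_D$ is the density of the absolutely continuous part of the measure in the integral. If $\|D_n\|_2\le2^{-n}$, it follows that $\sigma_{D_n}\to0$ almost everywhere.

Let $\Phi$ be any $\eta$-dependent covariant operator with $\|\Phi\|_2=O(\eta^{-1/2})$ and $\|(L-\lambda)\Phi\|_2=O(1)$. Then
$$\eta\,\tau\big(\Phi^\dagger(B-X)R\iota\big)\longrightarrow0.\tag{13}$$
To see this, write $B-X=[L-\lambda,Y_T]+(B_T-X)$, and choose $T$ with $\|B_T-X\|_2\le2^{-n}$. Since $(L-\lambda)R$ is bounded, the commutator contributes $O(T\eta^{1/2})$. By Eq. (12), the other term contributes at most $C\sigma_{B_T-X}^{1/2}$ in the limit. Now let $n\to\infty$.

Put $\Delta=G_e(as)-G(z)$. Equation (5) gives the exact identity
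$$(L-\lambda-asB)\,[M(\lambda)G_e-R\iota]=s\,(aB-1)R\iota.\tag{14}$$
Multiplying from the left by $G_eM(\lambda)^\dagger$, we obtain
$$\Delta=s\,G_eM(\lambda)^\dagger(aB-1)R\iota.\tag{15}$$

For an upper bound on $\Delta$, take $\Phi=\bar s\,M(\lambda)G_e^\dagger\Delta$. Then $\|\Phi\|_2\le C\|\Delta\|_2=O(\eta^{-1/2})$. Also $(L-\lambda)\Phi=\bar s\,\iota(1+a\bar sG_e^\dagger)\Delta$ is bounded. Equations (15) and (13) yield
$$\|\Delta\|_2^2=\tau\big(\Phi^\dagger(aB-1)R\iota\big)\le C\|\Delta\|_2\,\|(aX-1)R\|_2+o(1/\eta).$$
By Eq. (12), $\limsup\eta\|\Delta\|_2^2\le C\rho\,\overline{(ab-1)^2}$.

For a lower bound, take $\Phi=(aX-1)\chi R\iota$ with $\chi=P([\lambda-\eta,\lambda+\eta])$. Multiply Eq. (14) by $\Phi^\dagger$ and take the trace. By Eq. (13), the right side is $s[\|\Phi\|_2^2+o(1/\eta)]$. On the left side,
$$\|(L-\lambda-a\bar sB)\Phi\|_2\le C\eta\|\Phi\|_2,\qquad M(\lambda)G_e-R\iota=M(\lambda)\Delta+O(1).$$
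Hence $\|\Phi\|_2^2\le C\|\Delta\|_2^2+o(1/\eta)$. On the other hand,
$$\|\Phi\|_2^2=\tau\big(X(aX-1)^2\chi R^\dagger R\big)\ge C^{-1}\eta^{-2}\,\tau\big((aX-1)^2\chi\big).$$
By Lebesgue's differentiation theorem, the last trace is $2\eta\rho\,\overline{(ab-1)^2}+o(\eta)$.

Finally, Eq. (3) shows that $\eta\|G\|_2^2$ is asymptotically bounded above and below by multiples of $\rho$. Define the relative mismatch
$$\mathcal E_a(\eta)=\frac{\|G(\lambda+s)-G_e(as)\|_2^2}{\|G(\lambda+s)\|_2^2}.$$
For almost every $\lambda$, and for all $a$ and $\zeta$, we have shown
$$C^{-1}V_a\le\liminf_{\eta\downarrow0}\mathcal E_a\le\limsup_{\eta\downarrow0}\mathcal E_a\le CV_a,\qquad V_a=\overline{(ab-1)^2}=\Big(\frac ac-1\Big)^2+\frac{a^2}{c^2}\,\kappa.\tag{16}$$
The mismatch thus vanishes exactly when $a=c$ and $\kappa=0$.

## IV. Extended and Localized Modes

Split $\mu_x$ into its absolutely continuous, singular continuous and point parts. Averaging gives $\nu=\nu_{ac}+\nu_{sc}+\nu_{pp}$. The term $\nu_{pp}$ comes from the localized, that is square-summable, modes. The measure
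$$\tau\big(\iota^\dagger P(dt)P_X(db)\iota\big)=\rho(t)dt\;b\,q_t(db)\tag{17}$$
splits in the same way. We determine the distribution of $b$ in each part. In this section $z=\lambda+i\eta$ and $u_x=R(z)e_x$.

We need three preparations.

*Boundary values.* The Cauchy transform of a finite measure, plus a constant, has finite boundary values almost everywhere. These are nonzero almost everywhere unless the function vanishes identically [15]. By Fubini's theorem, such statements hold with probability one at almost every fixed $\lambda$. For a finite set $\Lambda$, let $G^{(\Lambda)}$ be the Green function with $\Lambda$ removed. Then
$$(G|_\Lambda)^{-1}=\Sigma-W|_\Lambda,\qquad\Sigma=K_{\Lambda\Lambda}-K_{\Lambda\Lambda^c}G^{(\Lambda)}K_{\Lambda^c\Lambda},$$
and $\Sigma$ depends only on the medium outside $\Lambda$. For neighbors $x,y$ and $z\to i\infty$, we have $\Sigma_{xy}\to K_{xy}$ and $z^2G_{xy}\to-K_{xy}/\epsilon_x\epsilon_y$. Hence $\Sigma_{xy}$ and $G_{xy}$ have nonzero boundary values.

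*Spanning property.* The function $\psi=G\delta_x/G_{xx}$ does not depend on $\xi_x$. Let $\Lambda\ni x$ be connected, and fix the medium outside $\Lambda$. At $\eta=0$, the vector $\psi|_\Lambda$ is a rational function of the $W_y(\lambda)$, $y\in\Lambda$, and these have a joint density. We claim that its values on any event of positive probability span $\mathbb C^\Lambda$.

Otherwise $\alpha^T\Gamma\delta_x$ vanishes identically in the $W_y$ for some $\alpha\neq0$, where $\Gamma=(\Sigma-W)^{-1}$. Differentiation in $W_y$ gives $(\alpha^T\Gamma\delta_y)\Gamma_{yx}\equiv0$. Now $\Gamma_{yx}\not\equiv0$. Indeed, sending $W\to\infty$ off a shortest path from $x$ to $y$ in the graph of $\Sigma$ leaves a tridiagonal matrix, whose inverse has a nonzero corner element. Thus $\alpha^T\Gamma\equiv0$, a contradiction.

*Local approximation.* By truncating $X$ and taking conditional averages we obtain bounded, symmetric, covariant operators $A_n$ with $\|X-A_n\|_2\le2^{-n}$. Each has finite range, and each of its elements depends on finitely many nearby $\xi_y$.

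### A. Absolutely continuous spectrum

For almost every $\lambda$ the limits
$$S_{xy}=\lim\eta\,(u_x,u_y)=\operatorname{Im}G_{xy}(\lambda+i0),\qquad S^X_{xy}=\lim\eta\,(u_x,Xu_y)$$
exist with probability one. They are $\pi$ times the Lebesgue densities of $(e_x,P(dt)e_y)$ and $(e_x,XP(dt)e_y)$. Both matrices are real and symmetric, and $S\ge0$.

Replace $\xi_y$ by an independent copy, and mark the new medium by a tilde. With $v=\tilde W_y-W_y$, the resolvent identity gives
$$\tilde G_{yx}=\frac{G_{yx}}{1-vG_{yy}},\qquad\tilde u_x=u_x+v\tilde G_{yx}u_y+O(1).\tag{18}$$
At $\eta=0$ the number $v$ is real and, given the old medium, has a continuous distribution.

In computing $\tilde S^X$ we may use $X$ in place of $\tilde X$. To see this, write
$$\tilde X-X=(\tilde X-\tilde A_n)+(\tilde A_n-A_n)+(A_n-X).$$
The middle term lives on finitely many sites, where $\tilde u$ stays bounded. It therefore contributes $O(\eta)$. The outer terms vanish in probability as $\eta\to0$ and then $n\to\infty$. This follows from Eq. (18), and from Eq. (12) applied to each medium.

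Suppose $S_{yy}>0$, and put $p_y=S^X_{yy}/S_{yy}$. Equation (18) now gives
$$\tilde S^X_{yx}-p_y\tilde S_{yx}=\frac{S^X_{yx}-p_yS_{yx}}{1-vG_{yy}^*}.$$
The left side and the numerator are real, while the denominator is not. Hence
$$S^X_{yx}=p_yS_{yx}\quad\text{for all }x.\tag{19}$$

Let $x$ be a neighbor of $y$. Then
$$\tilde S_{xy}=\frac{S_{xy}-v\operatorname{Im}(G_{xy}G_{yy}^*)}{|1-vG_{yy}|^2}.$$
Since $G_{xy}\ne0$ and $S_{yy}>0$, this vanishes for at most one $v$. The two media have the same distribution, and $\tilde S_{yy}>0$ exactly when $S_{yy}>0$. So, with probability one, $S_{yy}>0$ implies $S_{xy}\ne0$. Then $S_{xx}>0$, and Eq. (19) gives $p_x=p_y$.

By connectedness, either $S=0$, or all $S_{xx}$ are positive and $S^X=pS$ with a single number $p$. Both the alternative and $p$ are translation invariant, hence nonrandom. Let $U_{ac}$ be the set of $\lambda$ at which the second case holds. The absolutely continuous part of Eq. (17) is carried by $t\in U_{ac}$, $b=p(t)$.

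There is no singular spectrum in $U_{ac}$, by an argument of Ref. [10]. The singular part of $\mu_x$ is carried by points where $G_{xx}$ diverges, so that $\gamma_x(\lambda+i0)$ is real. The points of $U_{ac}$ with real $\gamma_x$ form a Lebesgue null set that does not depend on $\epsilon_x$. By spectral averaging this set has no $\mu_x$-weight.

### B. Singular continuous spectrum

Let $\mathbb P$ be the distribution of the medium. For $x$ in the unit cell, consider the finite measure $\mathfrak m_x=\mathbb P(d\xi)\mu_x(d\lambda)$, with $\lambda\in U$. Spectral averaging says that a set which does not depend on $\epsilon_x$, and is null for $\mathbb P(d\xi)d\lambda$, is null for $\mathfrak m_x$. In particular $\psi$ and $G^{(x)}$ have finite boundary values $\mathfrak m_x$-almost everywhere.

Put $\hat u=M\psi/\|M\psi\|$, which is $u_x/\|u_x\|$ up to a phase. It has three properties.

(i) *At almost every point of the singular part of $\mathfrak m_x$, there is a number $F$ with $\|(X-F)\hat u\|\to0$.*

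This rests on simplicity of the singular spectrum [10], which we derive for our model. Poltoratski's theorem [16] concerns the ratio of the Cauchy transforms of a finite complex measure and a finite positive measure $\mu$. It states that this ratio tends to the Radon–Nikodym derivative, almost everywhere for the singular part of $\mu$.

Divide the identity $G_{yy}=G^{(x)}_{yy}+G_{xy}^2/G_{xx}$ by the divergent $G_{xx}$. This gives $d\mu_y/d\mu_x=(d\mu_{xy}/d\mu_x)^2$, where $\mu_{xy}(dt)=(e_x,P(dt)e_y)$.

Choose a Lebesgue-null carrier $\Xi\subset U$ of the singular part of $\mu_x$, on which every $\mu_y$ is absolutely continuous with respect to $\mu_x$. The last identity says that
$$P(\Xi)e_y=\frac{d\mu_{xy}}{d\mu_x}(L)\,P(\Xi)e_x.$$
So $P(\Xi)e_x$ is cyclic in the range of $P(\Xi)$, and $X$ acts there as a function $F(L)$. For $j=1,2$, the quantity $(\hat u,X^j\hat u)$ is a ratio of Poisson integrals. It tends to the Radon–Nikodym derivative $F(\lambda)^j$, which proves (i).

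(ii) *For every bounded covariant $D$ and every $\eta$, $\int\|D\hat u\|^2d\mathfrak m_x\le C\|D\|_2^2$.*

We have $\|D\hat u\|^2=\eta\|Du_x\|^2/\operatorname{Im}G_{xx}$. The function $\|Du_x(z)\|^2$ is subharmonic, so it is at most its mean over a disc of radius $\eta/2$. The measure $\mu_x(d\lambda)/\operatorname{Im}G_{xx}(\lambda+i\eta)$ gives weight at most $2\eta$ to any interval of length $\eta$. Thus
$$\int\|D\hat u\|^2d\mu_x\le\frac8\pi\int_{\eta/2<\operatorname{Im}z<3\eta/2}\|DR(z)e_x\|^2\,d^2z.$$
Average this over the medium, and use $\int\|DR(z)\|_2^2\,d\operatorname{Re}z=\pi\|D\|_2^2/\operatorname{Im}z$.

(iii) *At almost every point of the singular continuous part of $\mathfrak m_x$, $\hat u\to0$ on each site.*

It suffices that $\|M\psi\|\to\infty$. Otherwise $M\psi$ has a weak limit point. Since $(L-z)M\psi=e_x/G_{xx}\to0$ and $(e_x,M\psi)=1$, this limit is an eigenvector overlapping $e_x$. Then $\lambda$ is an atom of $\mu_x$, and atoms have no continuous weight.

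We now show that $F$ does not depend on the medium. Let $Q_n$ project on the exterior of a ball of radius at least $n$. Take the ball so large that $H_n=Q_nA_nQ_n$ is independent of the $\xi_y$ with $|y|\le n$.

By (iii) we can choose nonrandom $\eta_n\to0$ along which $(1+\|A_n\|)\|(1-Q_n)\hat u\|\to0$ almost everywhere. By (ii), $\sum_n\|(X-A_n)\hat u\|^2$ is integrable along the same sequence, so its terms tend to zero almost everywhere. With (i) we obtain, on the singular continuous part,
$$\|(H_n-F)Q_n\hat u\|\to0,\qquad\|Q_n\hat u\|\to1\qquad(\eta=\eta_n).\tag{20}$$

Fix a rational $\beta$ and two sites $x,x'$ of the unit cell, possibly equal. Let $\Pi_n$ be the spectral projection of $H_n$ on $(\beta,\infty)$. Let $\mathcal D_-$ be the event that
$$\|\Pi_nQ_nM\psi\|\big/\|Q_nM\psi\|\to0\qquad(\eta=\eta_n),$$
with nonzero denominators for large $n$. Define $\mathcal D_+$ in the same way, with $1-\Pi_n$ and the source at $x'$. These events do not depend on $\xi_x$ and $\xi_{x'}$, respectively. By Eq. (20), $F<\beta$ implies $\mathcal D_-$, and $F>\beta$ implies $\mathcal D_+$.

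Fix $\lambda$, and fix the medium outside a finite connected set $\Lambda\ni x,x'$. For large $n$ and either source,
$$Q_nM\psi=E_n\,\psi|_\Lambda,\qquad E_n=-Q_nMG^{(\Lambda)}K_{\Lambda^c\Lambda}.$$
Neither $E_n$ nor $\Pi_n$ depends on the medium in $\Lambda$, and $\psi|_\Lambda$ converges as $n\to\infty$.

If $\mathcal D_-$ has positive conditional probability, the spanning property gives $\|\Pi_nE_n\|=o(\|E_n\|)$. If $\mathcal D_+$ does, then $\|(1-\Pi_n)E_n\|=o(\|E_n\|)$. Both cannot hold, since $E_n\neq0$. So the product of the two conditional probabilities vanishes.

Let $\Lambda$ grow to the whole lattice. By martingale convergence and Kolmogorov's zero-one law, the conditional probabilities tend to the unconditional ones. Thus $\mathbb P(\mathcal D_-)\mathbb P(\mathcal D_+)=0$ for almost every $\lambda$.

Spectral averaging transfers this to $\mathfrak m_x$ and $\mathfrak m_{x'}$. At almost every $\lambda$, the singular continuous part of Eq. (17) cannot have weight on both sides of any rational $\beta$. It is therefore concentrated at one value of $b$.

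### C. Point spectrum

By the proof of (i), an atom $\lambda$ of $\mu_x$ is a simple eigenvalue. Its eigenvector is $M(\lambda)\psi$, where $\psi$ is square-summable and $K\psi=W(\lambda)\psi$. Time averaging does not change an expectation value in an eigenvector, so
$$F=\frac{(\psi,\psi)}{(\psi,W'(\lambda)\psi)}.\tag{21}$$
Write $W'=W/\lambda+h$, where the diagonal matrix $h$ does not involve $\epsilon$. Then $F=\beta$ implies
$$\psi\in\ell^2,\qquad\big(\psi,[K/\lambda+h-1/\beta]\psi\big)=0.\tag{22}$$
The matrix in this quadratic form contains no $\epsilon_y$.

We show that Eq. (22) has probability zero, for almost every $\lambda\notin U_{ac}$ and every $\beta>0$. At such $\lambda$ the boundary values of $G$ and $\Sigma$ are real. Let $y$ be a neighbor of $x$, and let $\Lambda$ consist of $x$, $y$ and all their neighbors. Fix all variables except the $\epsilon$'s in $\Lambda$. Then $\psi=E\,\psi|_\Lambda$, where the linear extension map $E$ is fixed.

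Suppose Eq. (22) holds with positive conditional probability. The corresponding vectors $\psi|_\Lambda$ then fill a set of positive measure in the hyperplane $\psi_x=1$. Indeed, their components are almost surely nonzero by the spanning property. The inverse map $W_{y'}=(\Sigma\psi)_{y'}/\psi_{y'}$, $y'\ne x$, is smooth there and sends null sets to null sets.

Hence $E$ maps $\mathbb R^\Lambda$ into $\ell^2$, and the quadratic form in Eq. (22) vanishes on all of $E\,\mathbb R^\Lambda$. But $E\delta_x=\delta_x$ and $E\delta_y=\delta_y$, since these sites have no neighbors outside $\Lambda$. This forces $K_{xy}=0$, a contradiction.

The event (22) does not depend on $\epsilon_x$. By spectral averaging, the point-spectrum part of Eq. (17) has, at almost every $t$, a distribution of $b$ without atoms.

We collect the three cases. If $\nu_{pp}=0$, only one of the two continuous parts is present, and $q_\lambda$ is concentrated at one point. If $\nu_{pp}>0$, it is not. Thus $\kappa=0$ exactly when $\nu_{pp}=0$. With Eq. (16) this proves our main result.

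*For almost every $\lambda\in U$ with $\rho(\lambda)>0$, and every nonreal $\zeta$, the following holds. If $\nu_{pp}(\lambda)=0$, then*
$$\lim_{\eta\downarrow0}\frac{\|G(\lambda+\eta\zeta)-G_e(c\eta\zeta)\|_2}{\|G(\lambda+\eta\zeta)\|_2}=0,\qquad c=\frac{\rho(\lambda)}{\nu(\lambda)},\tag{23}$$
*and no other positive factor has this property. If $\nu_{pp}(\lambda)>0$, the lower limit of this ratio is positive for every positive factor.*

## V. Generating Functional

Put the medium on a cubic torus with $N$ sites. Equations (3)–(8), (10) and (15) hold there, with $\tau=N^{-1}\langle\operatorname{Tr}\rangle$. The quantities $\rho$, $c$ and $\kappa$ still refer to the infinite medium.

Let $I$ be a Borel set with compact closure in $U$, on which $\rho>0$ and $\nu_{pp}=0$. Let $\eta\to0$ at any rate as $N\to\infty$, and define
$$\Theta_T(\lambda)=\eta\,\|(c(\lambda)B_T-1)R(\lambda+i\eta)\|_2^2.$$
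We claim that
$$\lim_{T\to\infty}\limsup_{N\to\infty}\int_I\Theta_T\,d\lambda=0.\tag{24}$$

By Eqs. (6) and (7), $\eta\|R\|_2^2$ is uniformly bounded on $I$, and so is $\Theta_T$. By Lusin's theorem we may therefore assume that $I$ is compact, and that $c$ is continuous on $I$ and extended continuously to the line. Replace the indicator of $I$ by a continuous majorant $\chi$ of compact support, and expand the square.

The $\lambda$ integral then produces Poisson integrals of $\chi c^j$, $j=0,1,2$, evaluated at $L$. These converge uniformly. At fixed $T$, all factors can be approximated in norm by polynomials in $L$ and $B$, so the traces converge to their infinite-volume values. Letting $T\to\infty$ gives $\pi\,\tau\big(\chi(L)[c(L)X-1]^2\big)$. As $\chi$ decreases to the indicator of $I$, this tends to $\pi\int_I\rho\kappa\,d\lambda=0$. This proves Eq. (24).

Now insert $B=B_T+[L,Y_T]$ into Eq. (15), with $a=c$. This gives
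$$\eta\|\Delta\|_2^2\le C(\Theta_T+\eta T^2),\qquad\langle|\Delta_{yx}|\rangle\le C(\Theta_T^{1/2}+\eta^{1/2}T).\tag{25}$$
For the second bound, write $\Delta_{yx}=s\big(M(\lambda)G_e^\dagger\delta_y,(cB-1)Re_x\big)$ and use the Schwarz inequality. The vectors $M(\lambda)G_e^\dagger\delta_y$ and $Re_x$ have mean square norm $O(1/\eta)$, by Eqs. (4) and (7). The operator $L-\lambda$ maps both to bounded vectors. Since the rate of $\eta\to0$ is arbitrary, Eqs. (24) and (25) cover the Thouless scale as well as the level spacing.

We set $\eta=1/N$ from here on. The Gaussian integral over $n$ complex commuting and $n$ anticommuting fields gives the generating functional
$$Z_c=\prod_{i=1}^n\frac{\det[K-W(\lambda+\zeta_i/N)+J_i]}{\det[K-W(\lambda+\zeta_i'/N)+J_i']}.\tag{26}$$
We require $\operatorname{Im}\zeta_i\operatorname{Im}\zeta_i'>0$ and $\sum_i(\zeta_i-\zeta_i')=0$. This includes the choice $\zeta_i=\zeta_i'$ of Ref. [2]. The sources $J$ are real symmetric matrices of bounded norm. Each is supported on a bounded number of sites, at arbitrary positions. The electronic functional $Z_e$ has $W(\lambda)+c\zeta/N$ in place of $W(\lambda+\zeta/N)$.

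First omit the sources. Let $\vartheta(\zeta)$ be the logarithmic $\zeta$-derivative of $\det[K-W(z)]/\det[K-W(\lambda)-cs]$. Since $\det(L-z)=\det[K-W(z)]\prod(\Omega_{xj}^2-z)/\prod\epsilon_x$, and $\operatorname{Tr}BR=\operatorname{Tr}B_TR$,
$$\vartheta(\zeta)=\frac1N\operatorname{Tr}\big[(cB_T-1)R(z)\big]+\frac cN\operatorname{Tr}\Delta+\frac1N\sum_{x,j}\frac1{\Omega_{xj}^2-z}.$$
We apply the resolvent identity and the Schwarz inequality to the first term, and Eq. (25) to the second. This gives
$$\langle|\vartheta(\zeta)-\vartheta(i)|\rangle\le C(\Theta_T^{1/2}+TN^{-1/2}+N^{-1}).$$
Integrate $\vartheta$ along the segments from $\zeta_i'$ to $\zeta_i$, and sum over $i$. The constant $\vartheta(i)$ cancels. By Eq. (24), $\ln(Z_c/Z_e)\to0$ in $L^1(\mathbb P\times d\lambda)$.

A source multiplies a determinant by $\det(1+GJ)$ or $\det(1+G_eJ)$. With $G^J=[K+J-W(z)]^{-1}$,
$$\frac{\det(1+G_eJ)}{\det(1+GJ)}=\det\big[1+\Delta\,(J-JG^JJ)\big].$$
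The elements of $G^J$ are Cauchy transforms of measures of total variation at most $1/\epsilon_-$. By Kolmogorov's weak-type inequality, their modulus exceeds $A$ only on a set of $\lambda$ of measure at most $C/A$. The determinant has bounded size, so by Eq. (25) it tends to one in measure.

To pass to ensemble averages we bound the moments of $Z$ without sources. Because $\sum_i(\zeta_i-\zeta_i')=0$, we have for real $t$ and $p\ge1$
$$\Big|\prod_i\frac{t-\zeta_i}{t-\zeta_i'}\Big|^p\le1+\frac{C_p}{1+t^2}.$$
Apply this to the eigenvalues of $N(L-\lambda)$. The oscillator factors stay bounded, so
$$|Z_c|^p\le C\det[1+C\eta\operatorname{Im}R(\lambda+i\eta)].$$
Equation (6) gives $\operatorname{Im}R=\eta R^\dagger R\le2M(\bar z)(\operatorname{Im}G)M(\bar z)^\dagger+C\eta$. With Eq. (4), both $|Z_c|^p$ and $|Z_e|^p$ are at most $C\det[1+C\eta\operatorname{Im}G_e(i\eta)]$.

The generalized Minami estimate [17] states that $\int d^lv\,\det\operatorname{Im}[\operatorname{diag}(v)-A]^{-1}\le\pi^l$, for any $l\times l$ matrix $A$ with $\operatorname{Im}A>0$. By Schur's formula, every principal minor of $\operatorname{Im}G_e$ of order $l$ therefore has average at most $C^l$. Expanding the determinant in principal minors bounds its average by $(1+C/N)^N\le e^C$. All moments of $Z_c$ and $Z_e$ are thus bounded uniformly in $N$.

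*On any such set $I$, and for every $n$, the ratio $Z_c/Z_e$ tends to one in measure on the space of realizations and carriers. Without local sources, moreover,*
$$\lim_{N\to\infty}\int_I\langle|Z_c-Z_e|^p\rangle\,d\lambda=0\qquad\text{for every }1\le p<\infty.\tag{27}$$

Take a pair $(\zeta+j,\bar\zeta-j)$ in the numerator of Eq. (26), over $(\zeta,\bar\zeta)$ in the denominator. The derivative at $j=0$ produces the level density, smoothed with a Lorentzian of width $|\operatorname{Im}\zeta|/N$. By Cauchy's formula, Eq. (27) extends to such derivatives. All smoothed $n$-level correlation functions of the two problems therefore agree asymptotically.

## VI. Ward Identity

Let $G^\pm=G(\lambda+s_\pm)$, with $s_\pm=\eta\zeta_\pm$ in the upper and lower half-plane, and define $R^\pm$ likewise. Equation (13), with $\Phi=R^{+\dagger}\iota$, gives
$$\tau(G^+G^-)=\tau(\iota^\dagger R^+BR^-\iota)=\tau(X^2R^+R^-)+o(1/\eta).$$
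Now $(s_+-s_-)R^+R^-=R^+-R^-$. For almost every $\lambda$,
$$\tau\big(X^2(R^+-R^-)\big)\to2\pi i\rho\,\overline{b^2},\qquad\tau(G^+-G^-)\to2\pi i\rho\,\overline b.$$
Therefore
$$c\,(s_+-s_-)\,\tau(G^+G^-)=(1+\kappa)\,\tau(G^+-G^-)+o(1).\tag{28}$$
For electrons with $w_\pm=cs_\pm$, Eq. (3) gives the same relation with $\kappa$ replaced by zero.

*At small detuning, classical waves obey the electronic Ward identity exactly when their modes are not localized. The relative violation is $\kappa$.*

This also evaluates the extra term in the classical Ward identity of Ref. [2]. For $m=0$ and $\epsilon=1-\delta\epsilon$, Eqs. (3) and (28) give
$$\frac{\tau(G^+\delta\epsilon\,G^-)}{\tau(G^+G^-)}\longrightarrow1-\frac c{1+\kappa}.\tag{29}$$

For $\kappa=0$ we can compare diffusion constants. Equations (23) and (28) identify $\nu$ with the electronic density of states. By Eq. (23) and the Schwarz inequality, the Fourier transforms of $\langle G^+_{xy}G^-_{yx}\rangle$ in the two problems differ by $o(1/\eta)$, uniformly in the wave vector $\mathbf q$.

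Suppose the electrons diffuse, so that their transform is $2\pi\nu/[D_e\mathbf q^2-i(w_+-w_-)]+o(1/\eta)$ for $\mathbf q^2=O(\eta)$. The classical transform then has the same form. Since $s_+-s_-\simeq2k_0(\omega_+-\omega_-)$, the classical waves diffuse with
$$D_c=\frac{D_e}{2k_0\,c}.\tag{30}$$
The reduction of $D_c$ by the stored energy was found approximately in Refs. [4,6,7]. With $c$ given by Eq. (9), it is exact at any density and strength of the scatterers.

## VII. Weak Disorder

Localization can occur at weak disorder, as it does in one dimension. The equivalence is then only approximate, and we bound its error.

Take $K=-\nabla^2$, $m=0$, $d\le3$ and $k\le1$. Write $\epsilon=1-\delta\epsilon$, with $\langle\delta\epsilon_x\rangle=0$ and $\langle\delta\epsilon_x^2\rangle=\sigma^2$. Constants now depend only on $d$ and $\epsilon_\pm$.

Put $g_1=k^2(K+k^2\epsilon)^{-1}$ and $g_2=g_1\epsilon g_1$. The operator $\mathcal F=(1+L/k^2)^{-1}$ satisfies $\mathcal F^2=\epsilon^{1/2}g_2\epsilon^{1/2}$. Also $B-1=\delta\epsilon/\epsilon$, and $\overline{(b-1)^2}\ge\kappa/\epsilon_+^2$. Time averaging does not increase $\|\cdot\|_2$, so
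$$\frac1{16\epsilon_+^2}\int_0^{k^2}\!\kappa\rho\,d\lambda\le\|\mathcal F(X-1)\mathcal F\|_2^2\le\|\mathcal F(B-1)\mathcal F\|_2^2=\sum_x\big\langle\delta\epsilon_0\,\delta\epsilon_x\,g_2(0,x)^2\big\rangle.\tag{31}$$

Let $h_j=k^{2j}(K+k^2\epsilon_-)^{-j}$. The maximum principle gives $0\le g_j\le Ch_j$ elementwise. A Fourier integral gives $\alpha^2\equiv h_2(0,0)\le Ck^d$ for $d\le3$. The function $H(x)=h_1(0,x)+h_2(0,x)$ satisfies $\sum_xH(x)^2\le C\alpha^2$. In particular, all elements of $g_1$ and $g_2$ are at most $C\alpha$.

The term $x=0$ in Eq. (31) is at most $C\sigma^2\alpha^4$. For $x\ne0$ the two fluctuations are independent with mean zero. The term is then at most $\sigma^4\sup|\partial_0\partial_x\,g_2(0,x)^2|$, where $\partial_y=\partial/\partial\epsilon_y$. With $\pi_y$ the projection on site $y$,
$$\partial_yg_1=-g_1\pi_yg_1,\qquad\partial_yg_2=g_1\pi_yg_1-g_1\pi_yg_2-g_2\pi_yg_1.$$
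Thus $\partial_0\partial_x\,g_2(0,x)^2$ is a sum of products of four elements, at least two of which connect $0$ with $x$. It is bounded by $C\alpha^2H(x)^2$. The sum in Eq. (31) is therefore at most $C\sigma^2k^{2d}$.

Comparison with $K/\epsilon_-$ by the min–max principle gives $\int_0^{k^2}\rho\,d\lambda\ge k^d/C$. In the convention $\sigma^2=4\pi/(\ell k^{d+1})$ of Ref. [2], we obtain
$$\frac{\int_0^{k^2}\kappa\rho\,d\lambda}{\int_0^{k^2}\rho\,d\lambda}\le C\sigma^2k^d=\frac{4\pi C}{k\ell}.\tag{32}$$
For $m=0$ and $a=c$, the constant in the upper bound of Eq. (16) depends only on $\zeta$ and $\epsilon_\pm$.

*The limiting mismatch $\mathcal E_c$, averaged over the modes below $k$, is $O(1/k\ell)$, whether or not these modes are localized.*

## VIII. Conclusions

At small detuning, classical waves are equivalent to Schrödinger waves exactly when their modes are not localized. The frequency dependence of the scattering potential then reduces to the factor $c=\rho/\nu$, in the Green function and in the generating functional. Wherever Efetov's $\sigma$-model describes these electronic quantities, it also describes the classical ones, with the energy difference replaced by $c$ times the difference in $k^2$. In the localized regime each mode has its own ratio of intensity to energy, Eq. (21), and no common factor exists.

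The results have limits. We treated lossless lattice media with independent, bounded and positive $\epsilon_x$, in place of the continuum white noise of Ref. [2]. Statements for almost every frequency say nothing about a mobility edge itself, and we have no rate of convergence in Eqs. (23) and (27). We have not derived the $\sigma$-model for electrons, or decided which frequencies are extended.

On the last point, a recent preprint [18] reports absolutely continuous spectrum for the Anderson model with every sufficiently weak uniform disorder in $d\ge3$. By Eq. (4) and Fubini's theorem, this would give $U_{ac}$ positive measure for scalar waves with uniformly distributed $\epsilon$, for a set of contrasts of positive measure. None of our proofs uses that result.
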